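\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dA}{\mathbf d_A}
\newcommand{\dW}{\mathbf d_W}
\newcommand{\one}{\mathbf 1}

\title[$\Gamma$-convergence with boundary terms]{$\Gamma$-convergence of variational functionals with boundary terms in arbitrary sub-Riemannian manifolds}
\author{Claude}
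\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\overline\Omega$ be a compact manifold with boundary $M$, carrying finitely many Lipschitz vector fields. We study the sum of the associated Dirichlet energy and a multi-well potential on $M$, under logarithmic scaling. We prove that these functionals $\Gamma$-converge to a weighted perimeter of partitions of $M$, computed along the horizontal directions tangent to $M$. No rank condition is needed, characteristic points are allowed, and the phase field may be vector-valued. We also find the limit when a bulk potential is added and, for bracket generating fields, a necessary and sufficient condition for compactness.

The scalar two-well problem was solved in Euclidean space by Alberti, Bouchitt\'e and Seppecher, and in Stein domains, without bulk potential, by Cinti, Franchi and Gonz\'alez. Their slicing argument is replaced here by a pointwise inequality.
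\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

A hypersurface in a sub-Riemannian manifold has a geometry of its own, given by the horizontal directions tangent to it. This geometry can be very degenerate. It collapses at characteristic points, and it need not be bracket generating even if the ambient one is.

The purpose of this paper is to show that the perimeter of this induced geometry is always the $\Gamma$-limit of phase transition energies defined in the enclosed domain. Cinti, Franchi and Gonz\'alez \cite{CFG} proved this for one particular structure on Stein domains, for which the induced geometry is contact.

We first describe the setting. Let $\overline\Omega$ be a compact smooth manifold of dimension $n\ge2$, with interior $\Omega$, boundary $M\neq\emptyset$ and a smooth positive measure $dy$. Let $X=(X_1,\dots,X_m)$ be Lipschitz vector fields on $\overline\Omega$. Fix a smooth function $\rho$ with $\rho>0$ in $\Omega$ and $\rho=0$, $d\rho\ne0$ on $M$, and let $\sigma$ be the measure on $M$ such that $dy=d\sigma\,d\rho$ along $M$. The fields
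\[
Y_{ij}:=(X_i\rho)X_j-(X_j\rho)X_i,\qquad i<j,
\]
are tangent to $M$. We write $Y=(Y_{ij})$, and $M_0:=\{x\in M: X\rho(x)\ne0\}$ for the set of non-characteristic points.

A \emph{multi-well potential} is a continuous function $V:\R^\ell\to[0,\infty)$ with a finite nonempty zero set and with $\liminf_{|\xi|\to\infty}V(\xi)/|\xi|>0$. Fix one, with zero set $A$. For $u\in W^{1,2}(\Omega;\R^\ell)$ define
\[
F_\eps(u):=\eps\int_\Omega f(y,du)\,dy+\lambda_\eps\int_M V(\Tr u)\,d\sigma,
\qquad \lim_{\eps\to0}\eps\log\lambda_\eps=\kappa\in(0,\infty).
\]
The model integrand is $\Lambda(y,du)=|Xu|^2=\sum_i|X_iu|^2$. As in \cite{CFG}, we allow any Borel function $f$ such that
\begin{itemize}
\item[\emph{H1.}] $0\le f(y,p)\le C|p|^2$, for some Riemannian norm $|\cdot|$;
\item[\emph{H2.}] for each $\eta>0$, $(1-\eta)\Lambda\le f\le(1+\eta)\Lambda$ over a neighborhood of $M$.
\end{itemize}

A good example is a smooth bounded domain of a Heisenberg group, with its horizontal Dirichlet energy. Already the half-space $\{x_1>0\}$ of $\mathbb H^1$, where $X_1=\partial_1$ and $X_2=\partial_2+x_1\partial_3$, shows the main difficulty: the normal field and the tangential field are not tangent to any common surface.

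Let $BV_Y(M;A)$ be the set of maps $v:M\to A$ whose level sets have finite perimeter with respect to $Y$ and $\sigma$ (see Section \ref{sec3}). For a symmetric function $c\ge0$ on $A\times A$ we consider the measure
\begin{equation}\label{defP}
P_{Y,c}(v;\cdot):=\sum_{\{\alpha,\beta\}\subset A,\ \alpha\neq\beta}c(\alpha,\beta)\;|Y\one_{\{v=\alpha\}}|\wedge|Y\one_{\{v=\beta\}}|,
\end{equation}
where $\wedge$ denotes the minimum of two measures. The surface tension is the metric
\[
\dA(\alpha,\beta):=\min\Big\{\sum_{j=1}^p|\gamma_j-\gamma_{j-1}|^2:\ p\ge1,\ \gamma_j\in A,\ \gamma_0=\alpha,\ \gamma_p=\beta\Big\},
\]
and the limit functional is
\[
F(v):=\frac\kappa\pi\,P_{Y,\dA}(v;M)\ \text{ if }v\in BV_Y(M;A),\qquad F(v):=+\infty\ \text{ otherwise.}
\]
It does not depend on the choice of $\rho$. Throughout, $\eps\to0$ along an arbitrary sequence.

\begin{theorem}\label{main}
Under the assumptions above:
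\begin{itemize}
\item[i)] If $F_\eps(u_\eps)$ is bounded, every cluster point of $\{\Tr u_\eps\}$ in $L^1(M)$ belongs to $BV_Y(M;A)$. If moreover $X$ is smooth and $Y$ is bracket generating at almost every point of $M$, then $\{\Tr u_\eps\}$ is pre-compact in $L^1(M)$.
\item[ii)] Lower bound: if $\Tr u_\eps\to v$ in $L^1(M)$, then $\liminf F_\eps(u_\eps)\ge F(v)$.
\item[iii)] Upper bound: for each $v\in BV_Y(M;A)$ there are $u_\eps$ with $\Tr u_\eps\to v$ in $L^1(M)$ and $F_\eps(u_\eps)\to F(v)$.
\end{itemize}
\end{theorem}

Compactness does not always hold. The next theorem says when it does.

\begin{theorem}\label{compact}
Let $X$ be smooth and let $A$ have at least two points. Consider the statements:
\begin{itemize}
\item[(a)] whenever $F_\eps(u_\eps)$ is bounded, $\{\Tr u_\eps\}$ is pre-compact in $L^1(M)$;
\item[(b)] every sequence of subsets of $M$ with bounded $Y$-perimeter is pre-compact in $L^1(M)$.
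\end{itemize}
Then:
\begin{itemize}
\item[i)] {\rm(a)} implies {\rm(b)}. If $X$ is bracket generating at $\sigma$-almost every point of $M$, then {\rm(a)} and {\rm(b)} are equivalent.
\item[ii)] Both hold if $Y$ is bracket generating almost everywhere on $M$. Both fail if $Y$ is bracket generating at no point of some nonempty open subset of $M$.
\item[iii)] If $\overline\Omega$ and $X$ are real-analytic, {\rm(a)} holds if and only if each component of $M$ contains a point where $Y$ is bracket generating.
\item[iv)] If $X$ spans a contact distribution and $n=2k+1$, then {\rm(a)} holds if and only if $k\ge2$, whatever the shape of the domain.
\end{itemize}
\end{theorem}

We do not decide whether the hypothesis on $X$ in i) can be dropped for smooth non-analytic fields.

Finally we add a second multi-well potential $W$, with zero set $B$, in the bulk:
\[
E_\eps(u):=\eps\int_\Omega|Xu|^2dy+\frac1\eps\int_\Omega W(u)\,dy+\lambda_\eps\int_MV(\Tr u)\,d\sigma .
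\]
Let $\dW(\xi,\xi')$ be the infimum of $\int2\sqrt{W(\gamma)}\,|\gamma'|$ over the paths $\gamma$ from $\xi$ to $\xi'$. Each $u\in BV_X(\Omega;B)$ has a trace $u^\partial:M_0\to B$ (Lemma \ref{trace}). For such $u$ we set
\[
E(u,v):=P_{X,\dW}(u;\Omega)+\int_{M_0}\dW(u^\partial,v)\,|X\rho|\,d\sigma+F(v),
\]
and $E(u,v):=+\infty$ for all other $u$.

\begin{theorem}\label{bulk}
For arbitrary Lipschitz fields $X$:
\begin{itemize}
\item[i)] If $E_\eps(u_\eps)$ is bounded, then $E$ is finite at every cluster point of $(u_\eps,\Tr u_\eps)$ in $L^1(\Omega)\times L^1(M)$. If moreover $X$ is smooth and bracket generating almost everywhere in $\Omega$, then $\{u_\eps\}$ is pre-compact in $L^1(\Omega)$.
\item[ii)] If $(u_\eps,\Tr u_\eps)\to(u,v)$ in $L^1(\Omega)\times L^1(M)$, then $\liminf E_\eps(u_\eps)\ge E(u,v)$.
\item[iii)] If $E(u,v)<\infty$, there are $u_\eps$ with $(u_\eps,\Tr u_\eps)\to(u,v)$ and $E_\eps(u_\eps)\to E(u,v)$.
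\end{itemize}
\end{theorem}

These results have their roots in the Euclidean theory. The bulk energy alone is the subject of the Modica--Mortola theorem \cite{MM}, extended to several wells by Baldo \cite{Baldo} and to a contact energy by Modica \cite{Modica}. Alberti, Bouchitt\'e and Seppecher \cite{ABS} proved Theorem \ref{bulk} for the Euclidean energy in $\R^3$, with $\ell=1$ and two wells for each potential. For $H^{1/2}$ energies in the plane, Garroni and M\"uller \cite{GM} treated infinitely many wells, and Conti, Garroni and M\"uller \cite{CGM} treated vector-valued fields. Their limits also involve a relaxation of the squared jump. Further Euclidean nonlocal models are studied in \cite{SV,GP,BP}. We are not aware of an earlier proof of Theorem \ref{bulk} for $\ell>1$, even in Euclidean space.

In the sub-Riemannian setting, Monti and Serra Cassano \cite{MSC} treated the scalar bulk problem, and \cite{CDPP} deals with nonlocal perimeters in Carnot groups. The closest earlier result is the main theorem of \cite{CFG}. There $\ell=1$, $A=\{0,1\}$, $\Omega$ is a Stein domain, and $X$ consists of the Liouville field $X_0$ and an orthonormal frame of the complex tangent spaces to the level sets of the exhausting function. (Local frames can be joined by a partition of unity whose squares sum to one.) If $\rho$ is the time along the flow of $-X_0$, the nonzero $Y_{ij}$ form a frame of the contact distribution of $M$, and $\sigma$ is the contact volume up to normalization. So Theorem \ref{main} contains that result. The growth of $V$, which we assume as in \cite{ABS}, is used only for pre-compactness.

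We now outline the paper and indicate where new arguments are needed.

The lower bound in \cite{ABS,CFG} comes from slicing along half-planes. In \cite{CFG} these exist, after freezing coefficients, because the Liouville flow preserves the contact distribution. In general there are no such slices. In Section \ref{sec2} we prove instead a pointwise inequality, which plays the role that $\eps|Du|^2+W/\eps\ge2\sqrt W|Du|$ plays in the bulk. To handle several wells we use a device of Chu, Miller and Sheehy \cite{CMS}.

The proof in \cite{CFG} also uses blow-up and density theorems for sets of finite perimeter, which are not available for general vector fields. Section \ref{sec3} develops the few facts on partitions and traces that we use in their place. The lower bounds are proved in Section \ref{sec4}, compactness in Section \ref{sec5}, and the upper bounds in Section \ref{sec6}. An approximation theorem for partitions is postponed to the Appendix.

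\section{Reduction to a pointwise inequality}\label{sec2}

\subsection{Geometric setting}
Choose a collar of $M$ in which $\rho$ is the second coordinate. There $dy=j(x,\rho)\,d\sigma\,d\rho$ with $j(x,0)=1$. Replacing $\rho$ near $M$ by $\int_0^\rho j(x,t)\,dt$ changes neither $\sigma$ nor the values of $X\rho$ and $Y$ on $M$. We may therefore use coordinates $(x,z)\in M\times[0,r_0)$ in which
\[
\rho=z,\qquad dy=d\sigma\,dz .
\]
Put $a:=|X\rho|$ and $N:=\sum_i(X_i\rho)X_i$. Then $N\rho=a^2$ and $Y\rho=0$. In particular $Y$ restricts to the level $z$, where it gives Lipschitz fields $Y^z$ on $M$. Lagrange's identity, applied to each component of $u$, reads
\begin{equation}\label{lagrange}
a^2|Xu|^2=|Nu|^2+|Yu|^2 .
\end{equation}

\subsection{A calibration}

\begin{lemma}\label{calib}
Let $\phi:A\to\R$ satisfy $|\phi(\alpha)-\phi(\beta)|<|\alpha-\beta|^2$ for $\alpha\ne\beta$. There are smooth functions $G,H:\R^\ell\to\R$, constant outside a compact set, such that $0\le G\le CV$, $H=\phi/\pi$ on $A$, and
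\begin{equation}\label{GH}
|DG|^2+|DH|^2\le4G .
\end{equation}
\end{lemma}

\begin{proof}
For $L>0$ let $G_L(t)=(L/\pi)^2\sin^2(\pi t/L)$ on $[0,L]$ and $G_L=0$ elsewhere, and let $H_L(t)=\frac{2\pi}L\int_0^tG_L$. Put $G_0=H_0=0$. These functions are $C^1$, and
\[
(G_L')^2+(H_L')^2=4G_L,\qquad H_L(L)=L^2/\pi .
\]
Label the wells so that $\phi(\alpha_1)\le\dots\le\phi(\alpha_k)$. Following \cite{CMS}, set
\[
L_i=\big(\phi(\alpha_{i+1})-\phi(\alpha_i)\big)^{1/2},\qquad p_j=(L_1,\dots,L_{j-1},0,\dots,0)\in\R^{k-1}.
\]
Then $|p_i-p_j|^2=|\phi(\alpha_i)-\phi(\alpha_j)|<|\alpha_i-\alpha_j|^2$ for $i\neq j$. So, for small $r>0$, the map equal to $p_j$ on each ball $B(\alpha_j,r)$ and to $0$ outside $B(0,1/r)$ is $1$-Lipschitz. By Kirszbraun's theorem \cite[2.10.43]{Federer} it has a $1$-Lipschitz extension $T:\R^\ell\to\R^{k-1}$. Define
\[
G=\sum_iG_{L_i}(T_i),\qquad H=\frac{\phi(\alpha_1)}\pi+\sum_iH_{L_i}(T_i).
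\]
Since the transpose of $DT$ has operator norm at most $1$, \eqref{GH} holds almost everywhere. On $B(\alpha_j,r)$ we have $G=0$ and $H=\phi(\alpha_j)/\pi$. Now mollify $G$ and $H$ at a scale smaller than $r$. Jensen's inequality preserves \eqref{GH}. The new $G$ has compact support in $\R^\ell\setminus A$, so $G\le CV$.
\end{proof}

\begin{proposition}\label{key}
Let $G,H$ be as above, $u\in W^{1,2}(\Omega;\R^\ell)$ and $\delta>0$. Then, almost everywhere,
\begin{equation}\label{pointwise}
|Xu|^2\ \ge\ \frac{|Y(H\circ u)|}{\rho+\delta}+N\Big(\frac{G\circ u}{\rho+\delta}\Big).
\end{equation}
Consequently, if $\zeta:M\to[0,1]$ is Lipschitz and $0<r<r_0$,
\begin{equation}\label{integrated}
\begin{split}
\int_0^r\frac{dz}{z+\delta}\int_M\zeta\,|Y(H\circ u)|\,d\sigma\le{}&\int_{\{\rho<r\}}\zeta|Xu|^2dy+\frac C\delta\int_MV(\Tr u)\,d\sigma\\
&+C\int_0^r\frac{dz}{z+\delta}\int_{\supp\zeta}G(u)\,d\sigma,
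\end{split}
\end{equation}
with $C$ independent of $u$, $r$ and $\delta$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{GH} and \eqref{lagrange},
\[
N(G\circ u)+|Y(H\circ u)|\le2\sqrt{G(u)}\;a\,|Xu|\le(\rho+\delta)|Xu|^2+\frac{a^2G(u)}{\rho+\delta}.
\]
Dividing by $\rho+\delta$ and using $N\rho=a^2$ gives \eqref{pointwise}. Multiply \eqref{pointwise} by $\zeta(x)$ and integrate the last term by parts on $\{0<\rho<r\}$. The boundary term at $z=r$ is nonnegative. The one at $z=0$ is $-\delta^{-1}\int_M\zeta a^2G(\Tr u)\,d\sigma$, and $G\le CV$. The remaining term is $-\int(\rho+\delta)^{-1}G(u)\dive(\zeta N)\,dy$, and $\dive(\zeta N)$ is bounded.
\end{proof}

\begin{remark}
In the Euclidean half-plane, with $G=G_1$ and $H=H_1$, equality holds in \eqref{pointwise} for the functions $\pi^{-1}\arg(x-x_0+i(z+\delta))$. These are the explicit layer solutions of the Peierls--Nabarro problem (see \cite{CS}). Building a calibration from a foliation by solutions is the classical method of Weierstrass; see \cite{CEF} for its use with the fractional Laplacian.
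\end{remark}

\section{Sub-Riemannian structures}\label{sec3}

In this section $(\cN,Z,\fm)$ stands for either $(M,Y,\sigma)$ or $(\overline\Omega,X,dy)$. We denote by $\cH$ the Hausdorff measure of codimension one for some Riemannian metric on $\cN$.

\subsection{Functions of bounded variation}
A bounded function $w$ belongs to $BV_Z$ if there is a finite vector measure $Zw$ on the interior of $\cN$ such that
\[
\int\psi\cdot dZw=-\int w\dive(\psi\cdot Z)\,d\fm
\]
for all Lipschitz $\psi$ with compact support in the interior (compare \cite{AGM}). We regard $Zw$ as a measure on $\cN$ with no mass on $\partial\cN$. The $Z$-perimeter of a set $S$ is $|Z\one_S|(\cN)$. The variation $|Zw|(U)$ of an open set $U$ is lower semicontinuous under $L^1$ convergence of $w$. Passing to complements, if $w_h\to w$ in $L^1$ and $|Zw_h|(\cN)\to|Zw|(\cN)$, then
\begin{equation}\label{closed}
\limsup_h|Zw_h|(K)\le|Zw|(K)\qquad\text{for all closed }K\subset\cN .
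\end{equation}

We recall Friedrichs' lemma \cite{Fr}. Let $Z_0$ be a Lipschitz field and $\omega_\eta$ a mollifier in Euclidean space. The commutator $R_\eta w=Z_0(\omega_\eta*w)-\omega_\eta*(Z_0w)$ is the integral operator with kernel
\[
(Z_0(x)-Z_0(x'))\cdot\nabla\omega_\eta(x-x')+\omega_\eta(x-x')\dive Z_0(x').
\]
Hence, for $w\in L^1$,
\begin{equation}\label{friedrichs}
\|R_\eta w\|_{L^1}\le C\,\mathrm{Lip}(Z_0)\|w\|_{L^1},\qquad R_\eta w\to0\ \text{ in }L^1 .
\end{equation}
The next lemma is the Meyers--Serrin theorem of \cite{FSSC,GN}, in a form valid up to the boundary.

\begin{lemma}\label{smooth}
If $w\in BV_Z$, there are uniformly bounded $w_h\in C^\infty(\cN)$ with $w_h\to w$ in $L^1$ and $\int|Zw_h|\,d\fm\to|Zw|(\cN)$.
\end{lemma}

\begin{proof}
Let $\{\zeta_j\}$ be a finite partition of unity subordinate to charts, and let $w_{j,\eta}$ be the mollification of $w$ in the $j$-th chart. In boundary charts choose the mollifier supported in an open half-space, so that only interior values of $w$ are used. By \eqref{friedrichs}, $\limsup_{\eta\to0}\int\zeta_j|Zw_{j,\eta}|\,d\fm\le\int\zeta_j\,d|Zw|$. The function $w_\eta=\sum\zeta_jw_{j,\eta}$ satisfies
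\[
Zw_\eta=\sum\zeta_jZw_{j,\eta}+\sum(w_{j,\eta}-w)Z\zeta_j,
\]
and the last sum tends to $0$ in $L^1$. Lower semicontinuity gives the reverse inequality.
\end{proof}

In particular $BV_Z$ is stable under composition with Lipschitz functions.

\subsection{Partitions}
Let $A$ be any finite set. We write $v\in BV_Z(\cN;A)$ if $\chi_\alpha:=\one_{\{v=\alpha\}}\in BV_Z$ for all $\alpha\in A$, and define $P_{Z,c}$ as in \eqref{defP}. Put $\mu:=\frac12\sum_\alpha|Z\chi_\alpha|$.

\begin{lemma}\label{structure}
There are disjoint Borel sets $S_{\alpha\beta}$, indexed by the pairs $\{\alpha,\beta\}\subset A$ and carrying $\mu$, such that on $S_{\alpha\beta}$
\[
Z\chi_\alpha=-Z\chi_\beta,\qquad|Z\chi_\alpha|=\mu,\qquad Z\chi_\gamma=0\ \text{ for }\gamma\ne\alpha,\beta .
\]
\end{lemma}

\begin{proof}
Let $\alpha\neq\beta$ and apply Lemma \ref{smooth} to $w=\chi_\alpha-\chi_\beta$. We have $w_h^+\to\chi_\alpha$, $w_h^-\to\chi_\beta$ and $|Zw_h|=|Zw_h^+|+|Zw_h^-|$. So the total mass of $|Z\chi_\alpha|+|Z\chi_\beta|$ is at most that of $|Zw|$. By the triangle inequality these two measures coincide.

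Write $Z\chi_\alpha=n_\alpha\mu$. We have shown that $|n_\alpha-n_\beta|=|n_\alpha|+|n_\beta|$ $\mu$-almost everywhere. Thus any two nonzero vectors among the $n_\alpha$ point in opposite directions, so at most two are nonzero. Since $\sum n_\alpha=0$ and $\sum|n_\alpha|=2$, exactly two are nonzero, and they are opposite unit vectors.
\end{proof}

It follows that on $S_{\alpha\beta}$ we have $P_{Z,c}(v;\cdot)=c(\alpha,\beta)\mu$, and $|Z\phi(v)|=|\phi(\alpha)-\phi(\beta)|\,\mu$ for every $\phi:A\to\R$. Hence, if $c$ is a metric,
\begin{equation}\label{sup}
P_{Z,c}(v;\cdot)=\bigvee_{\gamma\in A}\big|Z\,c(\gamma,v)\big|,
\end{equation}
where $\bigvee$ denotes the least upper bound of measures. We combine this with a standard remark. Let $\nu_h$ and $\mu_1,\dots,\mu_k$ be finite measures with $\liminf_h\nu_h(U)\ge\mu_j(U)$ for all $j$ and all open $U$. Then
\begin{equation}\label{local}
\liminf_h\nu_h(U)\ge\Big(\bigvee_j\mu_j\Big)(U)\qquad\text{for all open }U.
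\end{equation}
Indeed, it suffices to use disjoint open neighborhoods of disjoint compact sets $K_j\subset U$ for which $\sum\mu_j(K_j)$ is nearly maximal. In particular, if $c$ is a metric, $P_{Z,c}(\cdot\,;U)$ is lower semicontinuous for each open $U$.

\begin{definition}
A map $v:\cN\to A$ is \emph{simple} if it is locally constant outside a set $\Gamma_v$ that is a finite union of compact smooth hypersurfaces, transversal to $\partial\cN$, whose pairwise intersections are $\cH$-negligible.
\end{definition}

For a simple map, the one-sided values $v^\pm$ exist $\cH$-almost everywhere on $\Gamma_v$. Write one of the hypersurfaces locally as $\{s=0\}$, and let $\fm_s$ be the measure on it with $d\fm=d\fm_s\,ds$. With the convention $c(\alpha,\alpha)=0$, the divergence theorem gives
\begin{equation}\label{simple}
P_{Z,c}(v;\cdot)=c(v^+,v^-)\,|Zs|\,\fm_s\qquad\text{on }\{s=0\}.
\end{equation}

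The following result is proved in the Appendix. For the Euclidean counterpart see \cite{Baldo,BCG}.

\begin{proposition}\label{density}
Let $c\ge0$ be symmetric, and let $\bar c(\alpha,\beta)$ be the minimum of $\sum c(\gamma_{j-1},\gamma_j)$ over the chains in $A$ from $\alpha$ to $\beta$. For each $v\in BV_Z(\cN;A)$ there are simple maps $v_h\to v$ in measure with
\[
\limsup_hP_{Z,c}(v_h;\cN)\le P_{Z,\bar c}(v;\cN).
\]
\end{proposition}

\subsection{Traces}

\begin{lemma}\label{trace}
For each $w\in BV_X$ there is a unique $w^\partial\in L^\infty(M_0)$ such that, for all Lipschitz $\psi:\overline\Omega\to\R^m$,
\begin{equation}\label{green}
\int_\Omega w\dive(\psi\cdot X)\,dy+\int_\Omega\psi\cdot dXw=-\int_{M_0}w^\partial\,\psi\cdot X\rho\,d\sigma .
\end{equation}
Moreover $(\theta\circ w)^\partial=\theta\circ w^\partial$ for Lipschitz $\theta:\R\to\R$, and for $0<t<r_0$
\begin{equation}\label{traceineq}
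\int_{M_0}|w^\partial|\,a^2d\sigma\le C\,|Xw|(\{\rho\le t\})+\frac Ct\int_\Omega|w|\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows by testing with multiples of $X\rho$. For smooth $w$, \eqref{traceineq} is the divergence theorem for $|w|(1-\rho/t)^+N$. For general $w$, take $w_h$ from Lemma \ref{smooth}. By \eqref{closed},
\[
\lim_{t\to0}\limsup_h|Xw_h|(\{\rho\le t\})=0 .
\]
So \eqref{traceineq}, applied to $w_h-w_{h'}$, shows that $w_h|_M$ converges in $L^1(a^2\sigma)$. Call the limit $w^\partial$. The same display shows that $Xw_h\,dy\to Xw$ in duality with $C(\overline\Omega)$. Hence \eqref{green} and \eqref{traceineq} pass to the limit. Since $|X\theta(w_h)|\le C|Xw_h|$, we can also pass to the limit in \eqref{green} along $\theta(w_h)$. This identifies the trace of $\theta\circ w$.
\end{proof}

Let $u\in BV_X(\Omega;B)$ and let $\iota:B\to\R$ be injective. Taking $\theta=\dist(\cdot,\iota(B))$, we see that $\iota(u)^\partial$ has values in $\iota(B)$. This defines $u^\partial:M_0\to B$, with $\phi(u)^\partial=\phi(u^\partial)$ for every $\phi:B\to\R$. If $u$ is simple, $u^\partial$ is its classical boundary value.

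\section{Proof of the liminf inequalities}\label{sec4}

We may pass to a subsequence on which the energy is bounded and tends to its lower limit. By \emph{H2}, for both functionals there is then $r_1>0$ with
\begin{equation}\label{bound}
\eps\int_{\{\rho<r_1\}}|Xu_\eps|^2dy+\lambda_\eps\int_MV(\Tr u_\eps)\,d\sigma\le C .
\end{equation}
Suppose that $\Tr u_\eps\to v$ in $L^1(M)$. By Fatou's lemma, $v\in A$ almost everywhere.

\subsection{The energy near the boundary}

\begin{lemma}\label{slices}
If $h:\R^\ell\to\R$ is bounded and Lipschitz, then $h(u_\eps(\cdot,z))\to h(v)$ in $L^1(M_0)$, uniformly for $0\le z\le\eps^2$.
\end{lemma}

\begin{proof}
Let $q\in C^\infty(M)$ and $w_\eps(x,z)=|h(u_\eps(x,z))-q(x)|$. For $z\le\eps^2$, the divergence theorem, H\"older's inequality and \eqref{bound} give
\[
\Big|\int_M(w_\eps a^2)(x,z)\,d\sigma-\int_M(w_\eps a^2)(x,0)\,d\sigma\Big|\le\int_{\{\rho<\eps^2\}}|\dive(w_\eps N)|\,dy\le C_q\sqrt\eps .
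\]
Let $\eps\to0$, and then let $q\to h(v)$ in $L^1(M)$. We obtain convergence in $L^1(a^2\sigma)$, which suffices because $h$ is bounded and $a>0$ on $M_0$.
\end{proof}

\begin{proposition}\label{lower}
We have $v\in BV_Y(M;A)$ and
\[
\liminf_{\eps\to0}\ \eps\int_{\{\rho<\eps^2\}}|Xu_\eps|^2dy\ge F(v).
\]
\end{proposition}

\begin{proof}
For $U\subset M$ open, put $\nu_\eps(U)=\eps\int_{U\times(0,\eps^2)}|Xu_\eps|^2dy$. Let $\phi,G,H$ be as in Lemma \ref{calib}. Let $\psi$ be Lipschitz, with $|\psi|\le1$ and compact support in $U\cap M_0$. Choose a cut-off $\zeta$ with compact support in $U\cap M_0$ and equal to $1$ on $\supp\psi$. For almost every $z$,
\[
\int_M\zeta\,|Y(H\circ u_\eps)|(x,z)\,d\sigma\ge\int_MH(u_\eps(x,z))\dive(\psi\cdot Y^z)\,d\sigma .
\]
As $z\to0$, the fields $\psi\cdot Y^z$ converge uniformly with bounded Lipschitz constants, so their divergences converge weakly$^*$ in $L^\infty$. By Lemma \ref{slices}, the right-hand side tends to $\pi^{-1}\int\phi(v)\dive(\psi\cdot Y)\,d\sigma$ and $\int_{\supp\zeta}G(u_\eps(x,z))\,d\sigma$ tends to $0$, both uniformly for $z\le\eps^2$.

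Now multiply \eqref{integrated} by $\eps$, with $r=\eps^2$ and $\delta=1/\lambda_\eps$. The term containing $V$ is $O(\eps)$ by \eqref{bound}, and
\[
\eps\int_0^{\eps^2}\frac{dz}{z+\delta}=\eps\log(1+\eps^2\lambda_\eps)\to\kappa .
\]
Therefore
\begin{equation}\label{dual}
\liminf_{\eps\to0}\nu_\eps(U)\ge\frac\kappa\pi\int_M\phi(v)\dive(\psi\cdot Y)\,d\sigma .
\end{equation}

Next we allow $\supp\psi\subset U$ to meet the characteristic set. Apply \eqref{dual} to $\psi_t=\psi\min\{1,(a/t-1)^+\}$. The function $a$ is Lipschitz and the fields $Y$ have size $O(a)$. Hence, as $t\to0$, $\dive(\psi_t\cdot Y)$ converges boundedly and almost everywhere to $\one_{M_0}\dive(\psi\cdot Y)$. The Lipschitz field $\psi\cdot Y$ vanishes on $M\setminus M_0$, so its divergence vanishes almost everywhere there. Thus \eqref{dual} holds for $\psi$.

Taking the supremum over $\psi$, we find $\phi(v)\in BV_Y$ and $\liminf\nu_\eps(U)\ge\frac\kappa\pi|Y\phi(v)|(U)$. Small multiples of $\one_{\{\alpha\}}$ are admissible choices of $\phi$, so $v\in BV_Y(M;A)$. So are the functions $t\,\dA(\gamma,\cdot)$ with $0<t<1$ and $\gamma\in A$. Let $t\to1$ and apply \eqref{sup} and \eqref{local}.
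\end{proof}

By \emph{H2}, this proves part ii) of Theorem \ref{main} and the first assertion of part i).

\subsection{The bulk energy}
We now prove Theorem \ref{bulk} ii), which implies the first assertion of i). Suppose also that $u_\eps\to u$ in $L^1(\Omega)$; then $u\in B$ almost everywhere. For $\beta\in B$ put $\phi_\beta=\min\{\dW(\beta,\cdot),R\}$, where $R$ exceeds the $\dW$-diameter of $A\cup B$. This function is bounded and Lipschitz, with local Lipschitz constant at most $2\sqrt W$. As in \cite{MM,Baldo},
\begin{equation}\label{MMtrick}
|X\phi_\beta(u_\eps)|\le2\sqrt{W(u_\eps)}\,|Xu_\eps|\le e_\eps:=\eps|Xu_\eps|^2+\eps^{-1}W(u_\eps).
\end{equation}
So $\phi_\beta(u)\in BV_X$. Since $\one_{\{u=\beta\}}$ is a Lipschitz function of $\phi_\beta(u)$, we get $u\in BV_X(\Omega;B)$.

Let $U\subset\overline\Omega$ be relatively open, and let $\psi$ be Lipschitz with $|\psi|\le1$ and compact support in $U$. Integration by parts on $\{\rho>\eps^2\}$ gives
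\[
\int_{U\cap\{\rho>\eps^2\}}e_\eps\,dy\ge-\int_{\{\rho>\eps^2\}}\phi_\beta(u_\eps)\dive(\psi\cdot X)\,dy-\int_M\big(\phi_\beta(u_\eps)\,\psi\cdot X\rho\big)(x,\eps^2)\,d\sigma .
\]
By Lemma \ref{slices} and \eqref{green}, the right-hand side converges to
\[
\int_\Omega\psi\cdot dX\phi_\beta(u)+\int_{M_0}\big(\phi_\beta(u^\partial)-\phi_\beta(v)\big)\,\psi\cdot X\rho\,d\sigma .
\]
Take the supremum over $\psi$, and then over $\beta$ by means of \eqref{sup} and \eqref{local}. Since $\max_\beta|\phi_\beta(u^\partial)-\phi_\beta(v)|=\dW(u^\partial,v)$, we obtain
\[
\liminf_{\eps\to0}\int_{\{\rho>\eps^2\}}e_\eps\,dy\ge P_{X,\dW}(u;\Omega)+\int_{M_0}\dW(u^\partial,v)\,a\,d\sigma .
\]
Proposition \ref{lower} concerns the complementary region $\{\rho<\eps^2\}$. Adding the two bounds completes the proof.

\section{Compactness}\label{sec5}

We use two known facts about smooth fields $Z$ that are bracket generating at a point. In some neighborhood $U$ of that point:
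\begin{itemize}
\item[(S)] there is $\theta\in(0,1]$ such that $\|w\|_{H^\theta}\le C(\|Zw\|_{L^2}+\|w\|_{L^2})$ for all $w\in W^{1,2}$ with compact support in $U$ \cite{Hor};
\item[(R)] uniformly bounded sequences with $|Zw_h|(U)$ bounded are pre-compact in $L^1(U)$ \cite[Theorem 1.28]{GN}.
\end{itemize}
A uniformly bounded sequence that is pre-compact in $L^1$ near almost every point is pre-compact in $L^1$.

The growth of $V$ gives $\dist(\xi,A)\le\eta+C_\eta V(\xi)$ for each $\eta>0$. So bounded energy implies $\dist(\Tr u_\eps,A)\to0$ in $L^1(M)$. To prove that $\{\Tr u_\eps\}$ is pre-compact, it is then enough to prove this for $\{H(\Tr u_\eps)\}$, where $H$ is Lipschitz and injective on $A$. The same reasoning in $\Omega$, applied to the functions $\phi_\beta(u_\eps)$ and combined with \eqref{MMtrick} and (R), proves the second assertion of Theorem \ref{bulk} i).

\begin{proof}[Proof of Theorem \ref{compact}]
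\emph{Step 1: {\rm(a)} implies {\rm(b)}.} Let $S_h\subset M$ have bounded perimeter, and let $v_h$ equal one well on $S_h$ and another well elsewhere. By Theorem \ref{main} iii), whose proof in Section \ref{sec6} does not use this section, there are $\eps_h\to0$ and $u_h$ with $F_{\eps_h}(u_h)$ bounded and $\|\Tr u_h-v_h\|_{L^1}\to0$. So (a) makes $\{v_h\}$ pre-compact.

\emph{Step 2: consequences of {\rm(b)}.} First, (b) implies
\begin{itemize}
\item[(b$'$)] sequences $w_h\in C^\infty(M)$ with $\|w_h\|_{L^\infty}+\|Yw_h\|_{L^1}$ bounded are pre-compact in $L^1(M)$.
\end{itemize}
Indeed, by the coarea formula each interval $(i/j,(i+1)/j)$ contains a level $t$ for which $\{w_h>t\}$ has perimeter at most $Cj$. So $\{w_h\}$ is uniformly within $2/j$ of a pre-compact sequence. Second, every Borel subset of $M\setminus M_0$ has zero $Y$-perimeter, so (b) forces $\sigma(M\setminus M_0)=0$.

\emph{Step 3: {\rm(b)} implies {\rm(a)} under the hypothesis of i).} Let \eqref{bound} hold. Take $G,H$ from Lemma \ref{calib} with $\phi$ injective, and put $w_\eps=H(u_\eps)$. By Step 2 it suffices to prove that $\{\Tr w_\eps\}$ is pre-compact near each point $x_0\in M_0$ at which $X$ is bracket generating.

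Near $x_0$ use the flow of $N/a^2$ to choose coordinates $(x,z)\in Q\times[0,r)$, with $Q\subset\R^{n-1}$, in which $\rho=z$ and $\partial_z=N/a^2$. Let $Y^z$ now denote the restriction of $Y$ to the level $z$ in these coordinates. Fix $\zeta\in C_c^\infty(Q)$ and write $w_\eps^z=\zeta\,w_\eps(\cdot,z)$. Since $|\partial_zw_\eps|\le C|Xu_\eps|$, \eqref{bound} gives
\begin{equation}\label{vertical}
\|w_\eps^z-w_\eps^0\|_{L^2}\le C\sqrt\eps\qquad\text{for }0\le z\le2\eps^2 .
\end{equation}

We select two heights. Let $\chi\in C_c^\infty(0,3)$ equal $1$ on $[1,2]$. The function $\tilde w=\zeta(x)\chi(z/\eps^2)w_\eps$ satisfies $\|X\tilde w\|_{L^2}\le C/\eps$. Extend $X$ smoothly across $M$ and take $Q$ small. Then (S) gives $\|\tilde w\|_{H^\theta(\R^n)}\le C/\eps$, so there is $z'\in[\eps^2,2\eps^2]$ with
\begin{equation}\label{height1}
\|w_\eps^{z'}\|_{H^\theta(\R^{n-1})}\le C\eps^{-2}.
\end{equation}
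Next put $\eta=\lambda_\eps^{-1/2}$, and apply \eqref{integrated} with cut-off $1$, $r=\eta$ and $\delta=1/\lambda_\eps$. Since $G$ is bounded and $\eps\int_0^\eta(z+\delta)^{-1}dz\to\kappa/2$, there is $z''<\eta$ with
\begin{equation}\label{height2}
\|Y^{z''}w_\eps^{z''}\|_{L^1}\le C .
\end{equation}
(A similar selection of a good scale is made in \cite{CGM}.)

Let $\hat w_\eps=\omega_\eta*w_\eps^{z''}$. By \eqref{friedrichs} and \eqref{height2}, $\|Y^{z''}\hat w_\eps\|_{L^1}\le C$. Moreover $|Y^0\hat w_\eps-Y^{z''}\hat w_\eps|\le Cz''|\nabla\hat w_\eps|\le C$. So $\{\hat w_\eps\}$ is pre-compact by (b$'$). Finally, \eqref{vertical} and \eqref{height1} give
\[
\|\hat w_\eps-w_\eps^0\|_{L^2}\le C\sqrt\eps+\|\omega_\eta*w_\eps^{z'}-w_\eps^{z'}\|_{L^2}\le C\sqrt\eps+C\eta^\theta\eps^{-2},
\]
which tends to $0$ because $\eta$ is exponentially small. This proves i).

\emph{Step 4: proof of ii).} Suppose that $Y$ is bracket generating at $x\in M$. Then $x\in M_0$, since otherwise all the $Y_{ij}$ and their brackets vanish at $x$. Brackets of $Y$ are combinations, with smooth coefficients, of the $X_i$ and their brackets, and $N$ is transversal to $M$ at $x$. So $X$ is bracket generating at $x$. If this happens almost everywhere, (R) gives (b), and Step 3 gives (a).

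Suppose instead that the bracket condition fails throughout a nonempty open set. On a smaller open set the Lie algebra generated by $Y$ has constant rank, less than $n-1$. By the Frobenius theorem there is locally a smooth function $s$ with $ds\ne0$ and $Ys=0$. For a cut-off $\zeta$, the functions $\zeta\sin(hs)$ violate (b$'$). So (b) and (a) fail.

\emph{Step 5: proof of iii) and iv).} In the analytic case, the bracket condition for $Y$ fails either on a whole component of $M$ or on a negligible subset of it. So iii) follows from ii).

Let now $X$ span the contact distribution $D=\ker\vartheta$, where $\vartheta$ is a local contact form. The characteristic set is the zero set of $\vartheta|_{TM}$. At almost every point of this set $d\vartheta|_{TM}$ also vanishes, which is impossible since $TM=D$ there. So the set is negligible. On $M_0$ the fields $Y$ span $D\cap TM$, which has rank $2k-1$ and codimension one in $TM$. If $k\ge2$, then $2k-1>k$, so $d\vartheta$ does not vanish on $D\cap TM$, and $Y$ is bracket generating. If $k=1$, $Y$ spans a line field on a surface. Apply ii).
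\end{proof}

This also completes the proof of Theorem \ref{main} i), the case of a single well being trivial.

\section{Proof of the main theorems: limsup}\label{sec6}

Let $F''$ and $E''$ be the upper $\Gamma$-limits of $F_\eps$ and $E_\eps$, for convergence of the traces in $L^1(M)$ and of the pairs in $L^1(\Omega)\times L^1(M)$ respectively. They are lower semicontinuous. In view of Section \ref{sec4}, we only have to show that $F''\le F$ and $E''\le E$.

\emph{Step 1: reduction to simple maps.} Let $q(\alpha,\beta)=|\alpha-\beta|^2$, so that $\bar q=\dA$. We claim that it suffices to prove, for simple $u$ and $v$,
\begin{align}
F''(v)&\le\frac\kappa\pi P_{Y,q}(v;M),\label{up1}\\
E''(u,v)&\le P_{X,\dW}(u;\Omega)+\int_{M_0}\dW(u^\partial,v)\,a\,d\sigma+\frac\kappa\pi P_{Y,q}(v;M).\label{up2}
\end{align}
Indeed, approximate general $u$ and $v$ by simple $u_h$ and $v_h$ using Proposition \ref{density}, with $c=\dW$ and $c=q$. Only the middle term of \eqref{up2} needs attention. Lower semicontinuity on $\{\rho>t\}$ gives
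\[
\limsup_hP_{X,\dW}(u_h;\{\rho\le t\})\le P_{X,\dW}(u;\{\rho\le t\}),
\]
and the right-hand side tends to $0$ with $t$. By \eqref{traceineq}, applied to $\iota(u_h)-\iota(u)$, we have $u_h^\partial\to u^\partial$ in measure on $M_0$. So the middle term converges.

\emph{Step 2: reduction to a Riemannian metric.} Fix a smooth metric $g_0$ and $\eta>0$. By smoothing the tensor $\sum X_i\otimes X_i+\frac\eta2g_0^{-1}$ we find a smooth metric $g$ such that, for all $w$,
\[
|Xw|^2\le|dw|_g^2\le|Xw|^2+\eta|dw|_{g_0}^2 .
\]
From now on, distances and Hausdorff measures refer to $g$, and we write $dy=J\,d\cH^n$. The measure $J\cH^{n-1}$ equals $|d\rho|_g\,\sigma$ on $M$, and equals $|ds|_g\,\fm_s$ on a hypersurface $\{s=0\}$ of $\Omega$. On a hypersurface $\{s=0\}$ of $M$, we have $J\cH^{n-2}=|d\rho\wedge ds|_g\,\sigma_s$. As $\eta\to0$, these three densities converge uniformly to $a$, $|Xs|$ and, by \eqref{lagrange}, $|Ys|$. By \eqref{simple}, it is therefore enough to prove that $F''(v)\le I(v)$ and
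\begin{equation}\label{up3}
E''(u,v)\le\int_{\Gamma_u}\dW(u^+,u^-)J\,d\cH^{n-1}+\int_M\dW(u,v)J\,d\cH^{n-1}+I(v),
\end{equation}
where $I(v):=\frac\kappa\pi\int_{\Gamma_v}|v^+-v^-|^2J\,d\cH^{n-2}$.

We shall use an elementary formula. Let $w$ be a simple map on $\cN$, let $\Gamma=\Gamma_w\cup\partial\cN$, and put $s=\min\{1,\dist(\cdot,\Gamma)\}$. The set $\{s<r\}$ has volume $O(r)$. Let $\Phi(y,\beta,\tau)$ be a bounded Borel function that vanishes for large $\tau$ and is continuous in $y$, uniformly in $\tau$, at $\cH$-almost every point of $\Gamma$. Then
\begin{equation}\label{tube}
\lim_{r\to0}\frac1r\int_\cN\Phi\Big(y,w(y),\frac{s(y)}r\Big)\,d\mathrm{vol}=\int_\Gamma\sum_\pm\int_0^\infty\Phi(y,w^\pm(y),\tau)\,d\tau\,d\cH,
\end{equation}
where only one side is counted on $\partial\cN$. To see this, remove a small neighborhood of the compact negligible set where two of the hypersurfaces meet; its contribution is arbitrarily small. Elsewhere use normal coordinates and dominated convergence.

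\emph{Step 3: the transition on the boundary.} We use the angular profile of \cite{ABS}. Let $t=\dist(\cdot,M)$, and let $(x,t)\in M\times[0,t_0)$ be normal coordinates. Put $\delta=\eps/\lambda_\eps$, $s_v(x)=\min\{1,\dist_M(x,\Gamma_v)\}$, and
\[
\Theta_\delta(s,t)=\frac2\pi\min\Big\{1,\frac{\sqrt{s^2+t^2}}\delta\Big\}\arctan\frac st,\qquad s,t\ge0 .
\]
This function is Lipschitz, vanishes for $s=0$, and equals $1$ for $t=0$, $s\ge\delta$. It satisfies $|\nabla\Theta_\delta|\le C/(\delta+s+t)$, and
\[
\int_0^\infty|\nabla\Theta_\delta|^2dt=\frac2{\pi s}\quad\text{if }s\ge\delta,\qquad\int_0^\infty|\nabla\Theta_\delta|^2dt\le\frac C\delta\quad\text{if }s<\delta .
\]
Let $\bar v\in C^\infty(M;\R^\ell)$, and let $\chi\in C_c^\infty([0,t_0))$ take values in $[0,1]$ and equal $1$ near $0$. Define
\[
w_\eps(x,t)=\chi(t)\Big[\bar v(x)+\big(v(x)-\bar v(x)\big)\,\Theta_\delta(s_v(x),t)\Big],
\]
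extended by zero. This map is Lipschitz, because $\Theta_\delta$ vanishes where $v$ jumps. Its trace is bounded, and equals $v$ outside a set of measure $O(\delta)$. Hence $\Tr w_\eps\to v$, and $\lambda_\eps\int_MV(\Tr w_\eps)\,d\sigma=O(\eps)$.

We have $|dw_\eps|_g\le C+(1+Ct)\,|v-\bar v|\,|\nabla\Theta_\delta|$. Since $\int_M(s_v+t)^{-2}d\sigma\le C/t$, it follows that
\begin{equation}\label{far}
\int_{\{t>r\}}|dw_\eps|_g^2\,dy\le C\log(1/r)\qquad\text{for small }r .
\end{equation}
For the same reason, the factors $1+O(t)$ coming from the metric and from $dy$ contribute a bounded amount to $\int|dw_\eps|_g^2\,dy$. Thus
\[
\limsup_{\eps\to0}\eps\int_\Omega|dw_\eps|_g^2\,dy\le\limsup_{\eps\to0}\frac{2\eps}\pi\int_{\{s_v\ge\delta\}}\frac{|v-\bar v|^2}{s_v}\,J\,d\cH^{n-1}.
\]
By \eqref{tube},
\[
\frac1r\int_{\{s_v<r\}}|v-\bar v|^2J\,d\cH^{n-1}\to L:=\int_{\Gamma_v}\big(|v^+-\bar v|^2+|v^--\bar v|^2\big)J\,d\cH^{n-2}.
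\]
An integration by parts in $r$ shows that the integral over $\{s_v\ge\delta\}$ equals $(L+o(1))\log(1/\delta)$. Since $\eps\log(1/\delta)\to\kappa$,
\begin{equation}\label{line}
\limsup_{\eps\to0}\eps\int_\Omega|dw_\eps|_g^2\,dy\le\frac{2\kappa}\pi L .
\end{equation}
If $\bar v\to(v^++v^-)/2$ in $L^2(\Gamma_v)$, the right-hand side tends to $I(v)$. Away from $M$ the gradients of $w_\eps$ are bounded independently of $\eps$. So \emph{H1} and \emph{H2} give $F''(v)\le I(v)$, and Theorem \ref{main} is proved.

\emph{Step 4: the transitions in the bulk.} Fix $\eta'>0$. There are $T\ge1$ and, for all $\alpha\in A\cup B$ and $\beta\in B$, piecewise $C^1$ paths $p_{\alpha\beta}:[0,\infty)\to\R^\ell$ with $p_{\alpha\beta}(0)=\alpha$, $p_{\alpha\beta}=\beta$ on $[T,\infty)$, and
\[
\int_0^\infty\big(|p_{\alpha\beta}'|^2+W(p_{\alpha\beta})\big)\,d\tau\le\dW(\alpha,\beta)+\eta' .
\]
To obtain them, run along an almost optimal polygonal path with speed $\sqrt{W+c}$, where $c>0$ is small. Let $\{\zeta_\alpha\}_{\alpha\in A\cup B}$ be a smooth partition of unity on $\R^\ell$ with $\zeta_\alpha(\alpha)=1$, and set
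\[
\Pi(\xi,\beta,\tau)=\sum_\alpha\zeta_\alpha(\xi)\big[p_{\alpha\beta}(\tau)+(1-\tau)^+(\xi-\alpha)\big].
\]
Then $\Pi(\xi,\beta,0)=\xi$, $\Pi(\xi,\beta,\tau)=\beta$ for $\tau\ge T$, and $\Pi(\alpha,\beta,\cdot)=p_{\alpha\beta}$. For $\xi$ in a bounded set, $\partial_\tau\Pi$ and $D_\xi\Pi$ are bounded, and $D_\xi\Pi=\mathrm{Id}+O(\tau)$. The function
\[
e(\xi,\beta)=\int_0^\infty\big(|\partial_\tau\Pi|^2+W(\Pi)\big)(\xi,\beta,\tau)\,d\tau
\]
is continuous in $\xi$, and $e(\alpha,\beta)\le\dW(\alpha,\beta)+\eta'$.

Let $s=\min\{1,\dist(\cdot,\Gamma_u\cup M)\}$ and $b\in C_c^\infty(\Omega;\R^\ell)$, and define
\[
u_\eps=\Pi\big(w_\eps+b,\;u,\;s/\eps\big).
\]
This map equals $w_\eps+b$ on $\Gamma_u\cup M$, so it is Lipschitz and $\Tr u_\eps=\Tr w_\eps$. It is bounded and equals $u$ where $s\ge T\eps$, so $u_\eps\to u$ in $L^1(\Omega)$. Its differential is
\[
du_\eps=D_\xi\Pi\;d(w_\eps+b)+\eps^{-1}\partial_\tau\Pi\;ds .
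\]

In the layer $\{t<\eps^2\}$ we have $s/\eps\le\eps$, hence $|du_\eps|_g\le(1+C\eps)|dw_\eps|_g+C/\eps$. The layer has volume $O(\eps^2)$. By \eqref{line}, the integral of $\eps|du_\eps|_g^2+W(u_\eps)/\eps$ over it is at most $2\kappa L/\pi+o(1)$.

In $\{t>\eps^2\}$, the map $w_\eps$ coincides with the map $w$ obtained by using the profile $\frac2\pi\arctan(s_v/t)$ in Step 3. This $w$ is bounded, independent of $\eps$, continuous on $\overline\Omega\setminus\Gamma_v$, and equal to $v$ on $M\setminus\Gamma_v$. By \eqref{far}, the first term of $du_\eps$ has energy $O(\eps\log(1/\eps))$ in this region. So the integral of $\eps|du_\eps|_g^2+W(u_\eps)/\eps$ over $\{t>\eps^2\}$ is at most
\[
\frac1\eps\int_\Omega\big(|\partial_\tau\Pi|^2+W(\Pi)\big)(w+b,u,s/\eps)\,dy+o(1).
\]
By \eqref{tube} we conclude that
\[
E''(u,v)\le\int_{\Gamma_u}\sum_\pm e(w+b,u^\pm)J\,d\cH^{n-1}+\int_Me(v,u)J\,d\cH^{n-1}+\frac{2\kappa}\pi L .
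\]
Fix a Borel choice of the side $+$ on $\Gamma_u$, and let $w+b\to u^+$ boundedly and in measure on $\Gamma_u$. The first integrand tends to $e(u^+,u^+)+e(u^+,u^-)\le\dW(u^+,u^-)+2\eta'$. Finally let $\eta'\to0$ and $\bar v\to(v^++v^-)/2$. This gives \eqref{up3}, and Theorem \ref{bulk} is proved. \qed

\section{Appendix: Approximation of partitions}

\begin{proof}[Proof of Proposition \ref{density}]
Let $k\ge2$ be the number of points of $A$. Let $\mu$ and $S_e$ be as in Lemma \ref{structure}, where $e$ ranges over the pairs in $A$. We first build an approximation that is optimal for one pair, and then glue these approximations together.

\emph{Step 1.} For each $e=\{\alpha,\beta\}$ there are simple maps $v_h^e\to v$ in measure such that, for all closed $K$,
\begin{equation}\label{onepair}
\limsup_hP_{Z,c}(v_h^e;K)\le\bar c(\alpha,\beta)\,\mu(S_e)+C_0\,\mu(K\setminus S_e),
\end{equation}
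where $C_0$ depends only on $c$.

Let $\iota:A\to\{0,\dots,k-1\}$ be a bijection with $\iota(\alpha)=0$ and $\iota(\beta)=1$. Put $w=\iota(v)$ and take $w_h$ from Lemma \ref{smooth}. Write
\[
\pi_h(t)=|Z\one_{\{w_h>t\}}|(\cN),\qquad\pi_\infty(t)=|Z\one_{\{w>t\}}|(\cN).
\]
The coarea formula for smooth functions and Lemma \ref{structure} give
\[
\int\pi_h\,dt=\int|Zw_h|\,d\fm\to|Zw|(\cN)=\int\pi_\infty\,dt .
\]
Also $\liminf\pi_h(t)\ge\pi_\infty(t)$ for each non-integer $t$. Hence $(\pi_\infty-\pi_h)^+\to0$ in $L^1(\R)$ by dominated convergence, and so $\pi_h\to\pi_\infty$ in $L^1(\R)$. Passing to a subsequence, almost every $t$ is \emph{good}: $\pi_h(t)\to\pi_\infty(t)$, and $t$ is a regular value of every $w_h$ and $w_h|_{\partial\cN}$.

Let $\alpha=\gamma_0,\dots,\gamma_p=\beta$ be an optimal chain, and put $\gamma_{p+j}=\iota^{-1}(j+1)$ for $1\le j\le k-2$. Choose good values
\[
0<t_1<\dots<t_p<1,\qquad t_{p+j}\in(j,j+1).
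\]
Define $v_h^e=\gamma_j$ on $\{t_j<w_h\le t_{j+1}\}$, with $t_0=-\infty$ and $t_{p+k-1}=+\infty$. This map is simple, and it equals $v$ wherever $|w_h-w|$ is below a fixed positive number. Moreover
\[
P_{Z,c}(v_h^e;\cdot)=\sum_jc(\gamma_{j-1},\gamma_j)\,|Z\one_{\{w_h>t_j\}}| .
\]
By Lemma \ref{structure}, $|Z\one_{\{w>t_j\}}|\le\mu$, and this measure vanishes on $S_e$ if $j>p$. So \eqref{onepair} follows from \eqref{closed}.

Only countably many level sets of a function can meet a given compact hypersurface in a set of positive $\cH$-measure. Choosing the values $t_j$ one after another, we may thus assume that the hypersurfaces used for different pairs $e$ have negligible intersections.

\emph{Step 2.} Number the pairs $e=1,\dots,L$, and fix $\eta>0$. Choose compact sets $K_e\subset S_e$ with $\mu(\cN\setminus\bigcup K_e)<\eta$, and a smooth function $\Psi:\cN\to[1,L]$ with $\Psi=e$ on $K_e$. The closed set $C_e=\{|\Psi-e|\le2/3\}$ does not meet $K_{e'}$ for $e'\ne e$. Hence $\mu(C_e\setminus S_e)<\eta$. For $t\in(1/3,2/3)$ define
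\[
v_{h,t}=v_h^e\quad\text{on }\{e-1+t<\Psi\le e+t\}\subset C_e .
\]
For almost every $t$ this map is simple, and by \eqref{simple}
\[
P_{Z,c}(v_{h,t};\cN)\le\sum_eP_{Z,c}(v_h^e;C_e)+C\sum_{e<L}\cH\big(\{\Psi=e+t\}\cap\{v_h^e\ne v_h^{e+1}\}\big).
\]
By the coarea formula, the integral of the last sum in $t$ is at most a constant times $\sum_e\fm(\{v_h^e\ne v_h^{e+1}\})$, which tends to $0$. So we can choose $t=t_h$ for which that sum tends to $0$. Then $v_{h,t_h}\to v$ in measure, and \eqref{onepair} gives
\[
\limsup_hP_{Z,c}(v_{h,t_h};\cN)\le P_{Z,\bar c}(v;\cN)+C_0L\eta .
\]
A diagonal argument as $\eta\to0$ completes the proof.
\end{proof}

\end{document}
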